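\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathcal{R}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\alt}{alt}

\title{On the diameter of arbitrary tree associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The diameter of the associahedron of a tree $G$ is the largest number of rotations needed to pass from one search tree on $G$ to another. Its maximum over all trees on $n$ vertices is known to be $\Theta(n\log n)$.

We determine this diameter, up to an absolute constant factor, for every tree. The answer is an explicit sum over the vertices $v$ that involves only the sizes of the components of $G-v$. We also show that the maximum diameter is at least $(1-o(1))\,n\log_\varphi n$, where $\varphi$ is the golden ratio. This is about $1.44\,n\log_2 n$, against the known upper bound $2n\log_2 n$. The second proof replaces bit-reversal permutations by Fibonacci lattices.
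\end{abstract}

\maketitle

\section{Introduction}

The binary search trees on a fixed set of keys, linked by rotations, form the skeleton of the associahedron. The diameter of this graph was found by Sleator, Tarjan, and Thurston~\cite{STT88} in large dimensions, and by Pournin~\cite{P14} in the remaining ones. Replacing the ordered set of keys by a connected graph $G$ leads to the {\em graph associahedron} of $G$, studied by Carr and Devadoss~\cite{CD06} and Postnikov~\cite{P09}.

When $G$ is a tree on $n$ vertices, Manneville and Pilaud~\cite{MP15} showed that the diameter is at least $n-1$ and at most $O(n\log n)$, and that it is linear for subdivided stars. Cardinal, Langerman, and P\'erez-Lantero~\cite{CLP18} proved that complete binary trees reach $\Omega(n\log n)$, so that the worst case is $\Theta(n\log n)$. Cardinal, Pournin, and Valencia-Pabon~\cite{CPV22} then gave worst-case bounds in terms of tree-depth, treewidth, and pathwidth. The result closest to ours is due to Berendsohn~\cite{B22}, who determined the diameter of every caterpillar associahedron up to a constant factor, in terms of the entropy of the distribution of the leaves. His thesis~\cite{B24} pursues the question for further classes of graphs.

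These results suggest two questions. What is the order of the diameter for an arbitrary given tree? And what is the leading constant in the worst case?

We answer the first question completely. For the second, we prove the lower bound $1/\log_2\varphi>1.44$. The proof in~\cite{CLP18} gives $1/4$, and counting alternations along a balanced binary decomposition, as in~\cite{CLP18,B22}, gives at most $1/2$. The best upper bound we know is $2$, and we do not close the remaining gap.

Section~\ref{sec:def} recalls the definitions and the earlier techniques on which we build. The two theorems are stated in Section~\ref{sec:statement}, and proved in Sections~\ref{sec:proof1} and~\ref{sec:proof2}.

\section{Definitions}
\label{sec:def}

\subsection{Search trees}

Throughout, $G$ is a tree on $n\geq 2$ vertices, and $\log$ is the binary logarithm. We identify a set of vertices with the subgraph it induces.

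\begin{definition}
A {\em search tree} on $G$ is obtained by choosing a vertex $r$ as the root, and giving it as subtrees one search tree on each component of $G-r$.
\end{definition}

We write $T_u$ for the vertex set of the subtree of $T$ rooted at $u$. It is connected in $G$. We say that $u$ is {\em above} $v$, and $v$ is {\em below} $u$, if $v\in T_u\setminus\{u\}$. Every nonempty connected set $S$ contains a unique vertex $z$ with $S\subseteq T_z$, namely the first vertex of $S$ chosen as a root. We denote it by $\tp(S)$. Since $G$ is a tree, $u$ is above another vertex $v$ exactly when $u$ is the top of the path of $G$ between them.

\subsection{Rotations}

Let $v$ be a child of $u$ in $T$. The rotation that {\em lifts $v$ over $u$} produces the search tree $T'$ in which $T'_v=T_u$, the set $T'_u$ is the component of $T_u-v$ containing $u$, and $T'_z=T_z$ for all other $z$. The {\em rotation graph} $\R(G)$ has the search trees as vertices and the rotations as edges. It is the skeleton of the associahedron of $G$, and we write $\delta(\R(G))$ for its diameter.

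We only need the following special case of the Projection Lemma of~\cite{CLP18}.

\begin{lemma}[Top Lemma]
Let $S$ be connected. Lifting $v$ over $u$ changes $\tp(S)$ if and only if $\tp(S)=u$ and $v\in S$. In that case the new top is $v$.
\end{lemma}
\begin{proof}
If $\tp(S)=z\neq u$, then $S\subseteq T_z\subseteq T'_z$. If $\tp(S)=u$, then $S\subseteq T_u=T'_v$, and if moreover $v\notin S$, then $S\subseteq T'_u$ because $S$ is connected.
\end{proof}

\subsection{Related techniques}

Our first proof extends the strategy of Berendsohn~\cite{B22} for caterpillars. For the upper bound, he lifts all leaves and then sends them down a static binary search tree. For the lower bound, he interleaves the leaves so as to make Wilber's first bound~\cite{W89} large, using the alternation argument of~\cite{CLP18}. We combine these ideas with heavy paths~\cite{ST83} and weight-balanced trees~\cite{M75}. The new point is that the bounds obtained on the separate heavy paths add up and match, whatever the degrees and however long the bare paths of $G$.

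Our second proof charges rotations to pairs of leaves, in the spirit of the independent rectangle bounds for binary search trees~\cite{DSW05,DHIKP09}. There, the order of the accesses is fixed. Here, rotations can change the order of the leaves, and most of the work goes into controlling this. We also use the fact, familiar from the case of stars~\cite{MP15}, that reversing many leaves with a common neighbor is expensive unless they move below that neighbor.

\section{Diameter of tree associahedra}
\label{sec:statement}

For a vertex $v$ of degree at least three, sort the components of $G-v$ by decreasing size. Let $a(v)$ be the size of the second one, and let $b(v)$ be the total size of all but the first two. Define
$$
\Lambda(G)=n+\sum_{\deg v\geq 3} b(v)\log\left(2+\frac{a(v)}{b(v)}\right).
$$

\begin{theorem}
\label{thm:all}
For every tree $G$, we have $\delta(\R(G))=\Theta(\Lambda(G))$, with absolute implied constants.
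\end{theorem}

The quantity $\Lambda(G)$ can be evaluated with $O(n)$ operations. It is $\Theta(n)$ for subdivided stars, and $\Theta(nh)$ for complete $d$-ary trees of height $h$, uniformly in $d\geq 2$. The case $d=2$ is the lower bound of~\cite{CLP18}.

For the worst case, we first record the known upper bound~\cite{MP15,CLP18} with its constant. A {\em centroid} of a tree is a vertex whose removal leaves components of at most half the size. Every tree has one.

\begin{lemma}
\label{lem:centroid}
Every tree $G$ on $n$ vertices satisfies $\delta(\R(G))\leq 2n\log n$.
\end{lemma}
\begin{proof}
Lift a fixed centroid to the root, passing each other vertex at most once, and recurse on the components. Each vertex is passed at most $\log n$ times, and the final tree does not depend on the initial one.
\end{proof}

\begin{theorem}
\label{thm:golden}
Let $\varphi=(1+\sqrt5)/2$. The maximum of $\delta(\R(G))$ over all trees $G$ on $n$ vertices is at least
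$$
n\log_\varphi n-O(n\log\log n).
$$
This bound is achieved by caterpillars.
\end{theorem}

\section{Proof of Theorem~\ref{thm:all}}
\label{sec:proof1}

\subsection{Preliminaries}

Fix a centroid $\rho$ of $G$. The {\em predecessor} of a vertex $v\neq\rho$ is its neighbor in the direction of $\rho$, and $v$ is a {\em successor} of that neighbor. The {\em branch} of $v$ is the set of vertices whose path to $\rho$ contains $v$.

For each vertex $v$ that has successors, choose one with the largest branch and call it {\em heavy}. The branches of the other successors are the {\em light branches attached at $v$}. Let $h(v)$ be the size of the branch of the heavy successor, and let the {\em weight} $w(v)$ be the total size of the light branches attached at $v$. Both are zero if $v$ has no successor. The edges to heavy successors partition the vertices into {\em heavy paths}. For a set $J$ of vertices, $w(J)$ is the sum of their weights.

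\begin{definition}[Reference tree]
For each heavy path $Q$, build a search tree $B_Q$ on $Q$ by always choosing, as the root for a subpath $J$, a vertex $c$ such that each component of $J-c$ has weight at most $w(J)/2$. Let $\lambda(c)$ be the depth of $c$ in $B_Q$, the root having depth one.

The {\em reference tree} $T^*$ consists of the tree $B_Q$ of the heavy path containing $\rho$, in which each vertex $c$ receives as additional subtrees the reference trees of the light branches attached at $c$.
\end{definition}

Let
$$
K_Q=\sum_{q\in Q}w(q)\lambda(q),\qquad K=\sum_Q K_Q .
$$
We will show that the diameter has order $n+K$. The next lemma identifies this quantity.

\begin{lemma}
\label{lem:formula}
We have $n+K=\Theta(\Lambda(G))$.
\end{lemma}
\begin{proof}
Fix a heavy path $Q$ of weight $W>0$. Summing over its vertices of positive weight, let
$$
E_Q=\sum_q w(q)\log\frac{2W}{w(q)},\qquad
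\Lambda_Q=\sum_q w(q)\log\left(2+\frac{h(q)}{w(q)}\right).
$$
The subtree of $q$ in $B_Q$ has weight at most $2^{1-\lambda(q)}W$, so $K_Q\leq E_Q$. Since $B_Q$ is binary, $\sum_q3^{-\lambda(q)}\leq1$. Gibbs' inequality then gives $E_Q\leq W+K_Q\log3\leq 3K_Q$.

Next, $h(q)\leq |Q|+W-w(q)$. Hence $2+h(q)/w(q)\leq(2W+|Q|)/w(q)$, and
$$
\Lambda_Q\leq E_Q+W\log\left(1+\frac{|Q|}{2W}\right)\leq E_Q+|Q|.
$$
For the converse, let $S_q$ be the total weight of $q$ and the vertices of $Q$ farther from $\rho$. Then $S_q\leq w(q)+h(q)$, and
$$
\sum_q w(q)\log\frac{W}{S_q}\leq\int_0^W\log\frac Wx\,dx=W\log e .
$$
As $W\leq\Lambda_Q$, we get $E_Q\leq(1+\log e)W+\Lambda_Q\leq4\Lambda_Q$. Altogether, $n+K=\Theta(n+\sum_Q\Lambda_Q)$.

For $v\neq\rho$, the component of $G-v$ containing $\rho$ is the largest. Thus $h(v)=a(v)$ and $w(v)=b(v)$ if $\deg v\geq3$, and $w(v)=0$ otherwise. So $n+\sum_Q\Lambda_Q$ and $\Lambda(G)$ differ only in the term of $\rho$, which is at most $n$ in both.
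\end{proof}

A {\em chain} is a search tree that is a single path with $\rho$ at the bottom. Chains are exactly the orderings of the vertices, from top to bottom, in which every vertex comes before its predecessor. Chains on a branch are defined in the same way, with the first vertex of the branch in place of $\rho$. The following lemma holds for any tree and any choice of $\rho$. For paths, it goes back to Culik and Wood~\cite{CW82}.

\begin{lemma}
\label{lem:chain}
Every search tree can be turned into a chain by at most $n-1$ rotations.
\end{lemma}
\begin{proof}
In a search tree that is not a chain, some vertex $u$ on the path from the root to $\rho$ has a child $v$ outside this path. The set $T_u\setminus T_v$ is connected and contains $u$ and $\rho$. Therefore, lifting $v$ over $u$ adds $v$ to the path and removes nothing from it.
\end{proof}

\subsection{Upper bound}

\begin{lemma}
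\label{lem:upper}
Every search tree is at distance at most $3n+2K$ from $T^*$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:chain}, it suffices to turn a chain into $T^*$ with $2n+2K$ rotations. Let $Q=(q_1,\ldots,q_r)$ be the heavy path starting at $q_1=\rho$, and call the vertices outside $Q$ {\em light}. We proceed in three steps.

First, we bring all light vertices above $Q$ without changing their order. We treat the vertices below $q_r$ one by one, from top to bottom, and maintain the following shape. The tree begins with a path of light vertices, followed by some $q_i$. The subtrees of $q_i$ are the path $q_{i+1},\ldots,q_r$ and the untreated part of the chain, either of which may be empty. The untreated part consists of $q_1,\ldots,q_{i-1}$ and of vertices from the light branches attached at them. We lift its root $z$ over $q_i$. If $z$ is light, then it is a leaf of the subgraph induced by the subtree of $q_i$, and it joins the initial path. Otherwise $z=q_{i-1}$, and it takes over the role of $q_i$. This step uses at most $w(Q)+r$ rotations, and leaves the path $q_1,\ldots,q_r$ at the bottom of the tree.

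Second, we turn this path into $B_Q$. By Lemma~\ref{lem:chain}, applied to $Q$ with $q_r$ in place of $\rho$ and read backwards, at most $r$ rotations suffice.

Third, we send the light vertices down, starting with the lowest. When its turn comes, a light vertex $z$ is a leaf of the subgraph induced by its subtree. If $z$ belongs to a light branch attached at $q$, we lift over $z$ the $\lambda(q)$ vertices on the path of $B_Q$ from the root to $q$. This puts $z$ on top of the vertices of its branch that were sent down earlier. This step uses $K_Q$ rotations.

We now have the tree $B_Q$, with a chain on each light branch hanging from the appropriate vertex. We have used at most $2|Q|+2K_Q$ rotations, since $w(Q)\leq K_Q$. Recursing on the light branches completes the proof.
\end{proof}

\subsection{Lower bound}

\begin{lemma}
\label{lem:lower}
Some chain is at distance at least $K/4-n/2$ from $T^*$.
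\end{lemma}
\begin{proof}
For each vertex $c$, color the set $T^*_c$ using one color for $c$ and one for each component of $T^*_c-c$. Given a search tree $T$, list the vertices of $T^*_c$ on the path of $T$ from the root to $c$. Let $\alt_c(T)$ be the number of color changes in this list, and let $\Phi(T)=\sum_c\alt_c(T)$. Note that $\Phi(T^*)=0$.

\begin{claim}[Alternation]
A rotation changes $\Phi$ by at most two.
\end{claim}
\begin{proof}
Suppose that $v$ is lifted over $u$. If the path from the root to $c$ changes, then $u$ and $v$ are exchanged, or $v$ is inserted just before $u$, or $u$ is deleted just before $v$. By the Top Lemma, an insertion requires $u$ to lie between $v$ and $c$ in $G$, and a deletion requires $v$ to lie between $u$ and $c$. Since $T^*_c$ is connected, in all three cases the list for $c$ changes only if both $u$ and $v$ belong to $T^*_c$.

If they have the same color, then $\alt_c$ is unchanged. Otherwise it changes by at most two, and $c$ is the lowest common ancestor of $u$ and $v$ in $T^*$. There is only one such $c$.
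\end{proof}

\begin{claim}[Interleaving]
Some chain $T$ satisfies $\Phi(T)\geq K/2-n$.
\end{claim}
\begin{proof}
For $c$ on a heavy path $Q$, let $J_c$ be the subpath of $Q$ formed by the subtree of $c$ in $B_Q$, and let $W_c=w(J_c)$. We define an ordering $\sigma_c$ of the $W_c$ vertices of $T^*_c\setminus J_c$, by induction from the bottom of $T^*$. Each child $c'$ of $c$ in $T^*$ supplies a list of a single color. If $c'\in Q$, this list is $\sigma_{c'}$. Otherwise it is $\sigma_{c'}$ followed by the heavy path of $c'$, traversed towards $\rho$. We obtain $\sigma_c$ by merging these lists, preserving the order within each, with as many color changes as possible.

Let $T$ be the list $\sigma_c$ of the root of $T^*$, followed by the heavy path of $\rho$ traversed towards $\rho$. Every vertex comes before its predecessor, so $T$ is a chain. For every $c$, its restriction to $T^*_c$ is $\sigma_c$ followed by $J_c$.

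Suppose $W_c>0$, and let $m$ be the length of the longest list merged at $c$. If $m\leq W_c/2$, the lists can be merged so that consecutive colors always differ. With one more change to reach $c$, this gives $\alt_c(T)\geq W_c$. If $m>W_c/2$, we can place each of the other $W_c-m$ vertices alone between two vertices of the longest list. This gives
$$
\alt_c(T)\geq2(W_c-m)=W_c-(2m-W_c).
$$
In this second case, the choice of $c$ in $B_Q$ forces the longest list to be a light branch attached at $c$. Hence $2m-W_c\leq m\leq w(c)$. If $c$ is the root of $B_Q$, we use instead that $m\leq h(c)\leq|Q|+W_c-m$, so that $2m-W_c\leq|Q|$.

Now $\sum_{c\in Q}W_c=K_Q$. The vertices of $B_Q$ other than the root have depth at least two, so their total weight is at most $K_Q/2$. Therefore $\sum_{c\in Q}\alt_c(T)\geq K_Q/2-|Q|$, and we sum over $Q$.
\end{proof}

The two claims show that $T$ is at distance at least $K/4-n/2$ from $T^*$.
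\end{proof}

The diameter of a graph associahedron is at least the number of edges of the graph~\cite{MP15}. With Lemmas~\ref{lem:upper} and~\ref{lem:lower}, we obtain
$$
\max\left\{n-1,\ \frac K4-\frac n2\right\}\leq\delta(\R(G))\leq6n+4K .
$$
Theorem~\ref{thm:all} now follows from Lemma~\ref{lem:formula}.

\section{Proof of Theorem~\ref{thm:golden}}
\label{sec:proof2}

\subsection{Preliminaries}

Let $F_0=0$, $F_1=1$, $F_2=1,\ldots$ be the Fibonacci numbers. For large $n$, let $k$ be the largest integer with $k^4F_k\leq n$, so that $k=\log_\varphi n-O(\log\log n)$. Put
$$
N=F_k,\qquad \ell=k^3,\qquad L=\lfloor n/N\rfloor-\ell-1,\qquad M=LN .
$$
Then $L=\Theta(k^4)$ and $M=n-O(n/k)$.

The caterpillar $G$ consists of a path $0,1,\ldots,N-1$, called the {\em spine}, and of leaves attached to it, called {\em legs}. The {\em key} $\kappa(x)$ of a leg $x$ is its neighbor, and the key of a spine vertex is the vertex itself. There are $M$ {\em ordinary} legs, with distinct {\em times} $t(x)\in\{1,\ldots,M\}$ and keys
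$$
\kappa(x)=t(x)F_{k-1}\bmod N .
$$
Each spine vertex thus has $L$ ordinary legs. The remaining vertices are {\em special} legs, distributed so that each spine vertex has at least $\ell$ of them.

The points $p(x)=(t(x),\kappa(x))$ of the ordinary legs belong to the Fibonacci lattice
$$
\Gamma=\{(t,a)\in\mathbb Z^2: a\equiv tF_{k-1}\pmod N\}.
$$
For $0\leq j\leq k$, let $v_j=(F_j,(-1)^{j+1}F_{k-j})$. The vectors $v_0,v_1$ form a basis of $\Gamma$, and $v_{j+1}=v_j+v_{j-1}$. So any two consecutive vectors form a basis. The next property is classical.

\begin{lemma}
\label{lem:spacing}
Let $0\leq h<k$. If $(t,a)\in\Gamma$ is nonzero and $|t|<F_{k-h}$, then $|a|\geq F_{h+1}$.
\end{lemma}
\begin{proof}
Write $(t,a)=\alpha v_{k-h-1}+\beta v_{k-h}$. The bound on $t$ forces $\alpha\neq0$ and $\alpha\beta\leq0$. Hence $|a|=|\alpha|F_{h+1}+|\beta|F_h$.
\end{proof}

\begin{definition}[Pairs]
For $4\leq i\leq k-2$, a {\em pair of order $i$} is an ordered pair $P=(x,y)$ of ordinary legs with $p(y)-p(x)=v_{k-i}$. It is {\em rightward} if $\kappa(x)<\kappa(y)$, and {\em leftward} otherwise.

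Its {\em range} $R(P)$ is the subpath of the spine between $\kappa(x)$ and $\kappa(y)$, which has $F_i$ edges. Let $X(P)$ consist of the vertices of the range at distance at most $F_{i-2}$ from $\kappa(x)$, and let $Y(P)$ consist of the others. The {\em threshold} of $P$ is the edge joining $X(P)$ to $Y(P)$.

Two distinct pairs {\em cross} if they have the same direction and the range of each contains the threshold of the other.
\end{definition}

The direction of a pair is determined by the parity of its order. The definitions and arguments below are symmetric under reversal of the spine, so we spell them out for rightward pairs only.

There are at least $M-LF_i-F_{k-i}$ pairs of order $i$. The total number of pairs is therefore at least $(k-7)M=kn-O(n)$.

Let $P=(x,y)$ and $Q=(x',y')$ be crossing rightward pairs of orders $i$ and $h$, and let $D=\kappa(y)-\kappa(x')$. The definition of crossing gives
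\begin{equation}
\label{eq:cross}
F_{i-1}\leq D\qquad\text{and}\qquad F_{h-2}<D\leq F_i+F_{h-2}.
\end{equation}
We say that $P$ {\em precedes} $Q$ if $t(y)<t(x')$.

\begin{lemma}
\label{lem:cross}
Of two crossing pairs, one precedes the other.
\end{lemma}
\begin{proof}
Keep the notation above, with $h\leq i$, and suppose that neither pair precedes the other. The ranges share an edge, so $y\neq x'$ and $y'\neq x$. Hence $t(x')<t(y)$ and $t(x)<t(y')$.

If $h=i$, then $(t,a)=p(x)-p(x')$ is nonzero, with $|t|<F_{k-i}$ and $|a|<F_i$. This contradicts Lemma~\ref{lem:spacing}.

If $h\leq i-2$, consider $(t,a)=p(y')-p(x)-v_{k-i+2}$. We have $a=\kappa(y')-\kappa(x)-F_{i-2}$, and $R(Q)$ contains the threshold of $P$, so $0<a\leq F_h$. From $t(y')>t(x)$ we get $t>-F_{k-i+2}\geq-F_{k-h}$. From $t(x')-t(x)<F_{k-i}$ we get
$$
t=F_{k-h}+t(x')-t(x)-F_{k-i+2}<F_{k-h}.
$$
This again contradicts Lemma~\ref{lem:spacing}.
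\end{proof}

\subsection{Lower bound}

Let $T$ be the search tree that is a path listing, from top to bottom, the special legs in any order, the ordinary legs by decreasing time, and the spine vertices $0,\ldots,N-1$. Let $T'$ be obtained from $T$ by reversing the order of the special legs. Theorem~\ref{thm:golden} is a consequence of the following lemma.

\begin{lemma}
The rotation distance between $T$ and $T'$ is at least $kn-O(n)$.
\end{lemma}
\begin{proof}
Let $T=T^0,T^1,\ldots,T^d=T'$ be a shortest rotation sequence. By Lemma~\ref{lem:centroid}, $d=O(kn)$. The plan is to place tokens on almost all pairs, and to remove them by rules under which each rotation takes at most four. We do this once forwards from $T$ and once backwards from $T'$. The special legs will ensure that the two processes together still take at most four tokens per rotation.

\medskip
\noindent{\em Good pairs.}
For each spine vertex $s$, let $c_s$ be a special leg attached to $s$ that takes part in the fewest rotations, and let $m_s$ be that number of rotations. Then $\sum_sm_s\leq2d/\ell$. Call $s$ {\em good} if $m_s<\ell-1$.

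Suppose that $c_s$ is above $s$ in all the trees of the sequence. For any other special leg $c$ attached to $s$, the top of $\{c,s,c_s\}$ is then never $s$, and it is different in $T$ and $T'$. By the Top Lemma, some rotation involves both $c$ and $c_s$. Hence $m_s\geq\ell-1$. So for each good $s$ we can fix an index $\tau_s$ such that $c_s$ is not above $s$ in $T^{\tau_s}$.

An ordinary leg is {\em good} if its key is good and it is never rotated with any of the legs $c_s$. A pair is {\em good} if its two legs and the two ends of its threshold are good. There are $O(d/\ell^2)=O(n/k^5)$ bad spine vertices, and hence $O(d/\ell+Ln/k^5)=O(n/k)$ bad ordinary legs. Each leg belongs to at most $2k$ pairs, and each spine vertex is an end of the threshold of at most $2kL$ pairs. Thus the number $g$ of good pairs is at least $kn-O(n)$. We show that $d\geq g$.

\medskip
\noindent{\em Tokens.}
A pair $P=(x,y)$ is {\em open} in a search tree if
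$$
\tp(R(P)\cup\{x,y\})=y\qquad\text{and}\qquad\tp(R(P)\cup\{x\})\notin Y(P).
$$
All pairs are open in $T$. We give two tokens to each good pair, and call a pair {\em live} as long as it has a token. A rotation that makes a live pair cease to be open {\em closes} it, and removes all its tokens. In particular, a live pair has been open in every tree so far.

For spine vertices $a<b$, let $\C(a,b)$ be the set of live rightward pairs $(x,y)$ such that the range contains the subpath $[a,b]$, the threshold lies in $[a,b]$, and $x$ is below $a$ in the current tree.

Further tokens are removed when a good leg $u$ is lifted over a vertex $z$ that is a spine vertex or a good leg, with $\kappa(z)\neq\kappa(u)$. Suppose that $\Delta=\kappa(u)-\kappa(z)$ is positive. If it is negative, the mirror rules apply to leftward pairs. The rules concern the pairs that are live just before the rotation.
\begin{enumerate}
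\item[(R1)] A rightward pair $(x,u)$ of order $i$ with $F_{i-1}\leq\Delta<F_{i+1}$ loses one token if $\Delta\leq F_i$, and all its tokens otherwise.
\item[(R2)] If $z$ is a leg, a rightward pair $(z,y)$ of order $h$ with $F_{h-2}<\Delta\leq F_h$ loses one token.
\item[(R3)] If $z$ is a spine vertex, each pair in $\C(z,\kappa(u))$ loses one token.
\end{enumerate}
Since the orders of all rightward pairs have the same parity, each of (R1) and (R2) affects at most one pair.

\begin{claim}[Overtaking]
Let $P=(x,y)$ and $Q=(x',y')$ be crossing pairs of orders $i$ and $h$, with $P$ preceding $Q$. Suppose that both are live and that $y$ is above $x'$ in the current tree. If $h\leq i$, then $P$ has lost a token in a rotation lifting $y$ over $x'$. If $h>i$, then $Q$ has lost a token in a rotation lifting $y$.
\end{claim}
\begin{proof}
Let $S$ be the path of $G$ from $x'$ to $y$. Its top was $x'$ in $T$ and is now $y$. So an earlier rotation lifted $y$ over a vertex $z$ that was the top of $S$. At that moment $P$ was open, hence $z\notin R(P)$. Put $D=\kappa(y)-\kappa(x')$ and $\Delta=\kappa(y)-\kappa(z)$. Either $z=x'$ and $\Delta=D$, or $z$ is a spine vertex with $\kappa(x')\leq z<\kappa(x)$, and $F_i<\Delta\leq D$.

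If $h\leq i$, then~\eqref{eq:cross} gives $F_{i-1}\leq\Delta\leq F_i+F_{i-2}<F_{i+1}$. So (R1) applied to $P$. As $P$ is still live, we must have $\Delta\leq F_i$, and thus $z=x'$.

If $h>i$, then $h\geq i+2$, and~\eqref{eq:cross} gives $F_{h-2}<D\leq2F_{h-2}\leq F_h$. If $z=x'$, then (R2) applied to $Q$. Otherwise $R(Q)\supseteq[z,\kappa(y)]\supseteq R(P)$. Moreover, $R(P)$ contains the threshold of $Q$, and $x'$ was below $z$. So $Q$ belonged to $\C(z,\kappa(y))$, and (R3) applied to it.
\end{proof}

\begin{claim}[Crowding]
At any moment, $\C(a,b)$ contains at most two pairs, holding at most three tokens in total.
\end{claim}
\begin{proof}
Any two pairs of $\C(a,b)$ cross. By Lemma~\ref{lem:cross}, they are totally ordered by precedence, and all their legs are distinct. The second leg of each pair is above $a$, and the first leg is below $a$. So the Overtaking Claim applies to any two of them.

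Let $Z$ be the earliest among the pairs of maximum order in $\C(a,b)$, and let $A$ be another pair of $\C(a,b)$. If $Z$ precedes $A$, then $Z$ lost a token when its second leg was lifted over the first leg of $A$. If $A$ precedes $Z$, then $A$ has smaller order, and $Z$ lost a token when the second leg of $A$ was lifted. Different pairs $A$ give different rotations. Since $Z$ is live, there is at most one such $A$, and if there is one, then $Z$ has a single token left.
\end{proof}

\begin{claim}[Cost]
Each rotation removes at most four tokens.
\end{claim}
\begin{proof}
By the Top Lemma, a rotation closes a live pair $P=(x,y)$ of order $i$ only in the following ways.
\begin{enumerate}
\item[(a)] It lifts $x$ over $y$.
\item[(b)] It lifts a vertex $v\in R(P)$ over $y$. As a child of $y$, the vertex $v$ was the top of $R(P)\cup\{x\}$, so $v\in X(P)$. Hence $F_{i-1}\leq|v-\kappa(y)|\leq F_i$.
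\item[(c)] It lifts a vertex $v\in Y(P)$ over $x$. Then $F_{i-2}<|v-\kappa(x)|\leq F_i$.
\item[(d)] It lifts a vertex of $Y(P)$ over a vertex of $X(P)$ that was the top of $R(P)\cup\{x\}$.
\end{enumerate}
We consider the four kinds of rotation in turn.

If a spine vertex $b$ is lifted over a spine vertex $a$, say with $a<b$, then only (d) can occur. The pairs that it closes belong to $\C(a,b)$, so at most three tokens are removed.

If a spine vertex $v$ is lifted over a leg, then only (b) and (c) can occur. In each of the two cases, the side on which $v$ lies determines the direction of the pair, and the inequalities then determine its order. So at most two pairs are closed.

If a leg is lifted over a spine vertex, then no pair is closed. Rule (R1) removes at most two tokens, and so does (R3) by the Crowding Claim.

Finally, suppose that a leg $u$ is lifted over a leg $z$, say with $\Delta=\kappa(u)-\kappa(z)>0$. Rules (R1) and (R2) together remove at most three tokens. If (a) occurs as well, then $(u,z)$ is a leftward pair, and $\Delta=F_j$ for an index $j$ whose parity differs from that of the rightward orders. In (R1) we then have $\Delta=F_{i-1}$, so that rule removes at most one token. The total is at most $2+1+1$.
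\end{proof}

Call the above the {\em forward} process. The {\em backward} process applies the same rules to the sequence $T^d,\ldots,T^0$, with two new tokens on each good pair. In $T'$, as in $T$, the special legs are above the ordinary ones, and the ordinary legs are in the same order. So the three claims hold for the backward process too.

\begin{claim}[Separation]
Let $s$ be a good vertex in the range of a pair $P$. If $P$ is live in $T^j$ for the forward process, then $j<\tau_s$. If it is live in $T^j$ for the backward process, then $j>\tau_s$.
\end{claim}
\begin{proof}
By symmetry, we consider the forward process. Let $P=(x,y)$, and let $S$ be the path of $G$ from $c_s$ to $y$. Its interior lies in $R(P)$, and hence below $y$ in $T^0,\ldots,T^j$. In these trees, $\tp(S)$ is therefore $c_s$ or $y$. It is $c_s$ in $T^0$, and it cannot change, because the good leg $y$ is never rotated with $c_s$. So $c_s$ is above $s$ in $T^0,\ldots,T^j$, and $\tau_s>j$.
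\end{proof}

The range of a good pair contains a good vertex, so each process removes all of its $2g$ tokens. Suppose now that the rotation between $T^j$ and $T^{j+1}$ takes a token from $P$ in the forward process and from $P'$ in the backward process. Then $R(P)$ and $R(P')$ have no good vertex $s$ in common, since we would get $j<\tau_s<j+1$.

This cannot happen for a rotation of two spine vertices. Indeed, both ranges would contain the path between these vertices, and with it the threshold of $P$. Nor can it happen for a rotation of a spine vertex and a leg. That leg would be good, and both ranges would contain its key.

For a rotation of two legs, both legs would be good. The range of a pair affected by (a) or (R2) contains both keys, and the range of a pair affected by (R1) contains at least one of them. So if both processes remove tokens, each does so through (R1) alone, and removes at most two.

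Hence every rotation removes at most four tokens in the two processes together. It follows that $4d\geq4g$, and so $d\geq kn-O(n)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B22}
B.~A. Berendsohn.
The diameter of caterpillar associahedra.
In {\em Proc. SWAT 2022}, LIPIcs 227, 14:1--14:12, 2022.

\bibitem{B24}
B.~A. Berendsohn.
{\em Search trees on graphs}.
PhD thesis, Freie Universit\"at Berlin, 2024.

\bibitem{CLP18}
J.~Cardinal, S.~Langerman, and P.~P\'erez-Lantero.
On the diameter of tree associahedra.
{\em Electron. J. Combin.}, 25(4):P4.18, 2018.

\bibitem{CPV22}
J.~Cardinal, L.~Pournin, and M.~Valencia-Pabon.
Diameter estimates for graph associahedra.
{\em Ann. Comb.}, 26(4):873--902, 2022.

\bibitem{CD06}
M.~Carr and S.~L. Devadoss.
Coxeter complexes and graph-associahedra.
{\em Topology Appl.}, 153(12):2155--2168, 2006.

\bibitem{CW82}
K.~Culik and D.~Wood.
A note on some tree similarity measures.
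{\em Inform. Process. Lett.}, 15(1):39--42, 1982.

\bibitem{DHIKP09}
E.~D. Demaine, D.~Harmon, J.~Iacono, D.~Kane, and M.~P\u{a}tra\c{s}cu.
The geometry of binary search trees.
In {\em Proc. SODA 2009}, 496--505, 2009.

\bibitem{DSW05}
J.~Derryberry, D.~D. Sleator, and C.~C. Wang.
A lower bound framework for binary search trees with rotations.
Technical report, Carnegie Mellon University, 2005.

\bibitem{MP15}
T.~Manneville and V.~Pilaud.
Graph properties of graph associahedra.
{\em S\'em. Lothar. Combin.}, 73:B73d, 2015.

\bibitem{M75}
K.~Mehlhorn.
Nearly optimal binary search trees.
{\em Acta Inform.}, 5:287--295, 1975.

\bibitem{P09}
A.~Postnikov.
Permutohedra, associahedra, and beyond.
{\em Int. Math. Res. Not.}, 2009(6):1026--1106, 2009.

\bibitem{P14}
L.~Pournin.
The diameter of associahedra.
{\em Adv. Math.}, 259:13--42, 2014.

\bibitem{ST83}
D.~D. Sleator and R.~E. Tarjan.
A data structure for dynamic trees.
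{\em J. Comput. System Sci.}, 26(3):362--391, 1983.

\bibitem{STT88}
D.~D. Sleator, R.~E. Tarjan, and W.~P. Thurston.
Rotation distance, triangulations, and hyperbolic geometry.
{\em J. Amer. Math. Soc.}, 1(3):647--681, 1988.

\bibitem{W89}
R.~Wilber.
Lower bounds for accessing binary search trees with rotations.
{\em SIAM J. Comput.}, 18(1):56--67, 1989.

\end{thebibliography}

\end{document}
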